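\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the local connectivity of\\
Julia sets of real unicritical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statement of the results}

A connected polynomial Julia set is parametrized by the circle of external
angles precisely when it is locally connected. Milnor asked whether this is
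always the case for real quadratic maps. Levin and van Strien \cite{LS}
answered the question in every even degree, and the purpose of this paper is
to give a short proof of their theorem.

\begin{mainthm}
Let $\ell\ge 2$ be even, let $c_1\in\R$ and let $f(z)=z^\ell+c_1$. If the
Julia set of $f$ is not totally disconnected, then it is locally connected.
\end{mainthm}

Maps with an attracting or a parabolic cycle were treated by Douady and
Hubbard \cite{DH}, and we quote their result, as is done in \cite{LS}. So the
real content of the theorem concerns the maps which satisfy
\begin{equation}
\text{the orbit of $0$ is bounded, and no cycle is attracting or parabolic.}
\tag{H}
\end{equation}

The earlier proofs for such maps rest on puzzles and on bounds for the moduli
of annuli. For at most finitely renormalizable maps local connectivity is due
to Yoccoz when $\ell=2$, see \cite{Hub}, and Kahn and Lyubich \cite{KL} proved
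it in every degree by means of their Covering Lemma. For infinitely
renormalizable maps one uses complex bounds. These were found by Sullivan
\cite{Sul} for bounded combinatorics and applied to local connectivity by Hu
and Jiang \cite{HJ}. They were extended to all real combinatorics in
\cite{LS} and, for $\ell=2$, in \cite{GS} and \cite{LY}. Versions with several
critical points are in \cite{KSS} and \cite{CST}. Recently Levin \cite{Le2}
gave a soft proof of complex bounds for quadratic maps with bounded
combinatorics. As far as we know, every proof for arbitrary combinatorics has
remained long.

Our proof uses no puzzles, polynomial-like maps or renormalization, and it is
the same for all even degrees and all combinatorics. It does not quote real
bounds or the absence of wandering intervals. On the other hand, it does not
give the complex bounds of \cite{LS}. They are replaced by an estimate along a
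single orbit.

\begin{thmA}
There is $\alpha=\alpha(\ell)\in(0,1)$ such that if $f$ satisfies {\rm (H)},
$n\ge 0$ and $f^{n+1}(z)\notin\R$, then
\[
\frac{|\Im f^{n+1}(z)|}{|Df^{n+1}(z)|}\le 2\,|\Im z|^{1-\alpha}\,|f^n(z)|^{\alpha}.
\]
\end{thmA}

Call a component of $f^{-n}(\C\setminus\R)$ a \emph{tile} of depth $n$. The
closure of a tile meets the Julia set in a connected set, so the Main Theorem
is a consequence of the next result.

\begin{thmB}
Let $f$ satisfy {\rm (H)} and let $J$ be its Julia set. Then the maximum of
$\diam(J\cap\overline P)$ over the tiles $P$ of depth $n$ tends to zero as
$n\to\infty$.
\end{thmB}

The plan of the proof is as follows. A tile is the image of a half-plane under
a branch $g$ of $f^{-n}$, and we bound its size by integrating $|g'|$ along
vertical lines. Such an integral can only be large because of the
singularities of $g$ on the real axis. Each singularity corresponds to a
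final segment of the itinerary of the tile which is also an initial segment of
the kneading sequence. By Theorem A, its contribution is at most a power of
the length of the real interval coded by that segment. Finally, in any nest of
tiles one can choose depths at which these lengths decrease geometrically.

Several ingredients are borrowed. The Schwarz Lemma in slit planes is used as
in \cite{Sul} and \cite{LS}. Lemma~\ref{guck} is due to Guckenheimer
\cite{Gu}, see also \cite{CE}, and Lemma~\ref{step} is a quantitative form of
his argument against wandering intervals. Bounding a derivative by Koebe's
theorem and the absence of attracting cycles is a known device, compare
\cite{LPS}. The closest relative of our proof of Theorem A is the argument of
Lyubich and Yampolsky \cite{LY}, in which a backward orbit either follows
discs based on the real line or acquires a definite angle with it. Tilings by
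preimages of the real line have been used for the Feigenbaum map, see
\cite{Bu}, \cite{Le1} and \cite{DS}. The words in Lemma~\ref{chain} are a
symbolic version of the passage over a central cascade in \cite{KL}. We have
not found Theorem A, or its use through Proposition~\ref{diam}, in the
literature.

Section 2 fixes the notation and lists the classical results which we use.
Section 3 contains all the real estimates. In Section 4 we describe the tiles,
and in Section 5 we prove Theorem A. The diameter of a tile is estimated in
Section 6, the depths are chosen in Section 7, and Section 8 completes the
proofs.

\section{Notation and classical facts}

We write $z_i=f^i(z)$ and $c_i=f^i(0)$. The length of an interval or of a word
is denoted by $|\cdot|$, the open disc with centre $z$ and radius $r$ by
$B(z,r)$, and the filled Julia set by $K$. The letter $C$ stands for positive
constants which may change from line to line. They depend only on $\ell$ in
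Sections 3--5, and only on $f$ afterwards.

We use the following facts from complex dynamics; see \cite{Mil} for the first
and the third.
\begin{enumerate}
\item If $0\notin K$ then $J$ is totally disconnected. If $0\in K$ then $K$
and $J$ are connected.
\item (Douady and Hubbard \cite{DH}.) If $z^\ell+c_1$ has an attracting or
parabolic cycle in $\C$, then its Julia set is locally connected.
\item (Fatou, Sullivan.) Every component of the interior of $K$ is eventually
mapped into an attracting basin, a parabolic basin or a Siegel disc. The
boundary of a Siegel disc lies in the closure of the critical orbit.
\end{enumerate}

\emph{From now on, until the proof of the Main Theorem, we assume {\rm (H)}.}
The critical orbit is real, so there is no Siegel disc. Hence $K$ has empty
interior and $K=J$. A real cycle has a real multiplier, so it is repelling.
In particular $c_i\ne 0$ for $i\ge1$.

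Since $f$ has negative Schwarzian derivative, the \emph{Minimum Principle}
holds: on a compact interval where $Df^n\neq 0$, the minimum of $|Df^n|$ is
attained at an endpoint \cite[Section II.6]{MS}.

For an open interval $T\ne\R$ put $\C_T=(\C\setminus\R)\cup T$. If $T$ is
bounded, let $D_*(T)$ be the open disc with diameter $T$. Suppose that $f^n$
maps an open interval $U$ diffeomorphically onto $T$. All critical values of
$f^n$ are real, so the inverse extends to a univalent map
$h\colon\C_T\to\C_U$. In the hyperbolic metric of $\C_T$, the disc $D_*(T)$ is
the neighbourhood of $T$ of a radius independent of $T$. The density of this
metric at $x\in T=(a,b)$ is a fixed multiple of
$\rho_T(x)=\frac1{x-a}+\frac1{b-x}$, where $1/\infty=0$. The Schwarz Lemma
therefore gives
\begin{gather}
h\big(\overline{D_*(T)}\cap\C_T\big)\subset\overline{D_*(U)}
\quad\text{if $T$ is bounded}, \label{disc}\\
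|Df^n(x)|\,\rho_T(x_n)\ge\rho_U(x)\quad\text{for }x\in U. \label{dens}
\end{gather}

The \emph{itinerary} of a real point $x$ is the sequence of signs of
$x_0,x_1,\dots$. The itinerary $e=e_0e_1\dots$ of $c_1$ is the \emph{kneading
sequence}. If two points share their first $j$ signs, all nonzero, then so do
the points between them. Hence the set $W_j$ of real points whose itinerary
begins with $e_0\dots e_{j-1}$ is an open interval containing $c_1$. We put
$W_0=\R$.

\begin{lemma}\label{notrap}
No iterate $f^n$, $n\ge1$, maps a nondegenerate compact interval monotonically
into itself. Moreover $c_1<0$, and $e$ is not periodic.
\end{lemma}

\begin{proof}
Otherwise $f^{2n}$ is an increasing self-map of this interval, and such a map
has a fixed point with derivative in $[0,1]$. This proves the first statement.
If $c_1>0$, then $f$ maps $[0,\sup c_i]$ monotonically into itself, which is
excluded. If $e$ has period $q$, consider the points of $K\cap\R$ with
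itinerary $e$. They form a bounded interval containing $c_1$, whose closure is
mapped monotonically into itself by $f^q$. So this interval is $\{c_1\}$. Then
$c_{q+1}=c_1$, that is $c_q=0$, a contradiction.
\end{proof}

Define $b_j$ by $f^{-1}(W_j)\cap\R=(-b_j,b_j)$. Then
$\infty=b_0>b_1\ge b_2\ge\dots$ and all $b_j$ are positive. For real $x$ put
\[
\nu(x)=\sup\{j:\ |x|<b_j\},\qquad b(x)=\inf\{b_j:\ |x|<b_j\}.
\]
We call $\nu(x)$ the \emph{level} of $x$. It is the number of initial signs
which $f(x)$ shares with $c_1$, and it is a non-increasing function of $|x|$.

\section{Real estimates at the times of closest approach}

Call $x\in\R$ \emph{generic} if the numbers $|x_i|$ are nonzero and pairwise
distinct. Only countably many points are not generic. A time $n\ge0$ is a
\emph{record} for $x$ if $|x_n|<|x_i|$ for all $0\le i<n$. The level does not
decrease along the records. It is finite at every record which is followed by
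another one, because $e$ is not periodic.

\begin{lemma}[Guckenheimer]\label{guck}
If $|x_n|<|x|<|x_i|$ for $0<i<n$, then $|Df^n(x)|>1$. Hence, for generic $x$,
the derivative $|Df^m(x)|$ increases as $m$ runs through the records.
\end{lemma}

\begin{proof}
We may take $x>0$. The positive points which satisfy these inequalities form a
bounded open set. Let $p$ be an endpoint of the component containing $x$. Then
$|p_n|\le p\le|p_i|$ for $0<i<n$, and $p>0$ because $0$ is not periodic. One
of these inequalities is an equality, say $|p_k|=p$ with $1\le k\le n$. Then
the sequence $|p_i|$ has period $k$ and all its terms are at least $p$. So
$|p_n|=p$. Thus $p_n=\pm p$ is a fixed point of $f^n$, and $|Df^n(p)|>1$.
Since $Df^n\ne0$ on the closure of the component, the Minimum Principle
applies.
\end{proof}

To pass from derivatives to lengths we use the function
\[
\phi_n(x)=\min_{0\le i\le n}|x_i| .
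\]
Near a generic point $x$ it equals $|f^m|$, where $m$ is the last record in
$[0,n]$. Thus $|\phi_n'(x)|=|Df^m(x)|\ge1$. On an interval where none of
$f^0,\dots,f^n$ vanishes, $\phi_n$ is a minimum of strictly monotone
functions, so it has at most two monotone branches. Now suppose that $f^n$
maps an interval $U$ diffeomorphically into $(-a,a)$. Cutting $U$ at the zero
of $f^n$, if there is one, we get at most four branches, and so
\begin{equation}\label{var}
|U|\le\int_U|\phi_n'(x)|\,dx\le 4a .
\end{equation}

\begin{lemma}\label{pull}
Let $x$ be generic, $n\ge0$ and $j<\infty$. Suppose that $\nu(x_n)\ge j$ and
that $\nu(x_i)\le j$ for $0\le i<n$. Let $T$ be the component of
$(-b_j,b_j)\setminus\{0\}$ containing $x_n$. Then $f^n$ maps an interval
$U\ni x$ diffeomorphically onto $T$. If $n\ge1$, then $\nu$ is constant on
$U$.
\end{lemma}

\begin{proof}
All points of $T_n=T$ have the same first $j+1$ signs. Suppose that an
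interval $T_{i+1}\ni x_{i+1}$ with this property has been constructed, where
$0\le i<n$. As $\nu(x_i)\le j$, these signs are not those of $c_1$. So
$c_1\notin T_{i+1}$, and $x_{i+1}>c_1$ gives $T_{i+1}\subset(c_1,\infty)$.
Hence $T_{i+1}$ has a diffeomorphic preimage $T_i\ni x_i$. The points of $T_i$
have the same first $j+2$ signs, and therefore the same level. Take $U=T_0$.
\end{proof}

\begin{lemma}\label{step}
Let $m<m'$ be consecutive records of a generic point $x$. Put $r=|x_m|$,
$r'=|x_{m'}|$, $b=b(x_m)$ and $\Delta=|Df^{m'}(x)|/|Df^m(x)|$. Then
\begin{align}
\Delta&\ge\frac{r'(1-r'/\beta)}{r(1-r/\beta)}
&&\text{for every }\beta\in[b,\infty], \label{s1}\\
\Delta&\ge 4r'/b &&\text{if }\nu(x_{m'})>\nu(x_m). \label{s2}
\end{align}
\end{lemma}

\begin{proof}
Put $j=\nu(x_m)$ and $b'=b_{j+1}$. Apply Lemma~\ref{pull} to $x_m$ with
$n=m'-m$. Since $\nu=j$ on $U$, we have $U\subset\pm(b',b)$. So \eqref{dens}
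gives
\[
\Delta\ge r'\Big(1-\frac{r'}b\Big)\Big(\frac1{r-b'}+\frac1{b-r}\Big).
\]
Replacing $b'$ by $0$ we get \eqref{s1} for $\beta=b$, and the right-hand side
of \eqref{s1} decreases with $\beta$. If the level increases then $r'<b'$, and
the last factor above is at least $4/(b-b')\ge4/(b-r')$. This gives
\eqref{s2}, which is trivial when $b=\infty$.
\end{proof}

\begin{corr}\label{levels}
Let $x$ be generic, and suppose that the level increases at $k\ge1$ or more of
the records in $(0,n]$. Then
$|\phi_n'(x)|\ge4^{k-1}\phi_n(x)^2/b_1^2$.
\end{corr}

\begin{proof}
Consider $v_m=|Df^m(x)|/(|x_m|\,b(x_m))$ along the records. At the first
increase of the level we have $v_m\ge b_1^{-2}$. From then on $v_m$ increases,
by Lemma~\ref{guck}. At each further increase of the level, \eqref{s2} gives
$v_{m'}/v_m\ge4r/b(x_{m'})\ge4$. It remains to use $b(x_m)\ge|x_m|$ at the
last record.
\end{proof}

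To the right of $c_1$, the next estimate follows at once from
Lemma~\ref{guck}. The point is that it also holds to the left of $c_1$, where
the preimages are not real.

\begin{prop}\label{deriv}
Let $x$ be generic, $d>0$ and $|x-c_1|\le d^\ell$. If $n$ is a record with
$|x_n|<d/128$, then $|Df^n(x)|\ge d^{1-\ell}/C$.
\end{prop}

\begin{proof}
Suppose that $|x_m|\le d$ and that $f^m$ maps an interval around $x$
diffeomorphically onto $(x_m-\delta,x_m+\delta)$, where $\delta\le d$. We
claim that
\begin{equation}\label{koebe}
|Df^m(x)|\ge\delta d^{-\ell}/C .
\end{equation}
Indeed, the inverse branch is univalent on $B(x_m,\delta)\subset B(0,2d)$. Its
image cannot contain $\overline{B(c_1,(2d)^\ell)}$, for then $f^{m+1}$ would
map $\overline{B(0,2d)}$ into $B(0,2d)$ and would have an attracting fixed
point. By Koebe's one-quarter theorem,
$\delta/(4|Df^m(x)|)\le d^\ell+(2d)^\ell$, as claimed.

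By Lemma~\ref{guck} it suffices to prove the proposition for some record not
exceeding $n$.

\emph{Case 1. For $s=d$ or for $s=d/16$, no record $m$ has
$|x_m|\in[s/8,s]$.} Let $m\le n$ be the first time at which $|x_m|<s/8$. It is
a record, and $|x_i|>s$ for $i<m$. Pull back $(-s/4,s/4)$ along
$x_m,x_{m-1},\dots$. This can be continued diffeomorphically unless the
interval around some $x_{i+1}$, $0\le i<m$, contains $c_1$. But then $f^{m-i}$
maps $(0,|x_i|)$ diffeomorphically into $(-s/4,s/4)$, and \eqref{var} gives
$|x_i|\le s$, which is false. So \eqref{koebe} holds with $\delta=s/8$.

\emph{Case 2. There are records $m<m'<n$ with $r=|x_m|\in[d/8,d]$ and
$r'=|x_{m'}|\in[d/128,d/16]$.} Put $\beta=b(x_m)$. By Lemma~\ref{pull} with
$j=\nu(x_m)$, inequality \eqref{koebe} holds with
$\delta=r(1-r/\beta)\le\min(r,\beta-r)$. Multiplying \eqref{s1} over the
records from $m$ to $m'$, we obtain
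\[
|Df^{m'}(x)|\ge r'(1-r'/\beta)\,d^{-\ell}/C .
\]
Since $d/128\le r'\le\beta/2$, this is the required bound.
\end{proof}

\begin{corr}\label{length}
Let $f^n$, $n\ge0$, map an interval $U$ diffeomorphically onto $(0,a)$ or
$(-a,0)$. If $r\ge a$ and $\dist(c_1,U)\le r^\ell$, then
$|U|\le Car^{\ell-1}$.
\end{corr}

\begin{proof}
Put $d=Mr$ with $M>128$, and let $U'=U\cap[c_1-d^\ell,c_1+d^\ell]$. By
Proposition~\ref{deriv}, $|\phi_n'|\ge d^{1-\ell}/C$ almost everywhere on
$U'$. So \eqref{var} gives $|U'|\le4Cad^{\ell-1}\le(4C/M)\,d^\ell$. For a
suitable $M=M(\ell)$ this is less than $d^\ell-r^\ell$. Then $U$ cannot reach
either of the points $c_1\pm d^\ell$, and $U=U'$.
\end{proof}

\section{Tiles and pullbacks of intervals}

The set $f^{-n}(\R)$ increases with $n$, and all critical values of $f^n$ are
real. So there are finitely many tiles of each depth, their closures cover the
plane, and each tile of depth $n+1$ lies in a tile of depth $n$. A tile $P$ of
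depth $n$ is mapped conformally by $f^n$ onto the upper or the lower
half-plane $H$. The inverse $g_P$ is a composition of branches of
$(z-c_1)^{1/\ell}$, so it extends continuously to $\overline H$, and
\begin{equation}\label{conn}
K\cap\overline P=g_P(K\cap\overline H)\quad\text{is connected.}
\end{equation}
Indeed, $K$ is connected and symmetric about $\R$, so $K\cap\overline H$ is
the image of $K$ under the map which folds the plane onto $\overline H$.

The tiles of depth one are the $2\ell$ sectors
$k\pi/\ell<\arg z<(k+1)\pi/\ell$. Give the letter $+$ to the two sectors
adjacent to the positive real axis, the letter $-$ to the two adjacent to the
negative real axis, and the letter $*$ to the others. The \emph{word} of $P$
is $w=w_0\dots w_{n-1}$, where $w_t$ is the letter of the sector containing
$f^t(P)$. We call $j\in\{0,\dots,|w|\}$ a \emph{border} of a word $w$ if $w$
ends with $e_0\dots e_{j-1}$, and we write $\B(w)$ for the set of borders.

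A bounded open interval $T$ is \emph{pulled back along $P$} as follows. Put
$T_n=T$. As long as $t\ge0$, $w_t\neq*$ and $T_{t+1}\subset(c_1,\infty)$, let
$T_t$ be the real preimage of $T_{t+1}$ with sign $w_t$. This process stops at
some $t\in\{-1,\dots,n-1\}$, and we put $U=T_{t+1}$. Then $f^{n-t-1}$ maps $U$
diffeomorphically onto $T$. Its inverse $h\colon\C_T\to\C_U$ satisfies
\[
h(z_n)=z_{t+1}\quad\text{for all }z\in P,
\]
because $f$ is injective on the union of two sectors with the same sign. We
call $T$ \emph{critical} if $t\ge0$ and $c_1\in U$.

\begin{lemma}\label{crit}
If $T$ is critical, then $j=n-t-1$ is a border of $w$ and $U\subset W_j$.
Otherwise $g_P$ extends to a univalent map on $\C_T$.
\end{lemma}

\begin{proof}
The itinerary of every point of $U$ begins with $w_{t+1}\dots w_{n-1}$. This
gives the first statement. If $t=-1$, then $h$ extends $g_P$. If $t\ge0$ and
$c_1\notin U$, the branch of $f^{-1}$ sending $z_{t+1}$ to $z_t$ extends to
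$\C_U$. It takes no real value, since the process stopped at $t$. Its image
therefore lies in a half-plane, on which the remaining branch of $f^{-t}$ is
univalent.
\end{proof}

\section{The proof of Theorem A}

Let $z_{n+1}\notin\R$. For $0\le t\le n+1$ put
\[
\eps_t=\frac{|\Im z_t|}{|Df^t(z)|},
\]
and let $\theta_t\in(0,\pi/2]$ be the angle between the real axis and the line
through $0$ and $z_t$. Since $\ell$ is even, we have
$|\sin\ell\theta|\le\frac\ell2|\sin2\theta|$. Hence, for $t\le n$,
\begin{equation}\label{kappa}
0<\kappa_t:=\frac{\eps_{t+1}}{\eps_t}
=\frac{|\Im z_{t+1}|}{\ell\,|z_t|^\ell\sin\theta_t}
=\frac{|\sin\ell\theta_t|}{\ell\sin\theta_t}\le\cos\theta_t .
\end{equation}
In particular $\eps_t$ decreases with $t$. Put $a_t=|z_t|/\cos\theta_t$. Then
$z_t$ lies on the circle with diameter $(0,a_t)$ or $(-a_t,0)$, and
\begin{equation}\label{at}
\kappa_ta_t\le|z_t| .
\end{equation}
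The next lemma says that an orbit cannot move closer to the critical point
without a corresponding decrease of $\eps_t$.

\begin{lemma}\label{descent}
There is $A=A(\ell)\ge1$ such that for each $m\le n$, either $\eps_0\le4a_m$
or $\kappa_t^A|z_t|\le a_m$ for some $0\le t<m$.
\end{lemma}

\begin{proof}
Write $a=a_m$, and choose $T=\pm(0,a)$ with $z_m\in\partial D_*(T)$. Pull $T$
back along the tile of depth $m$ containing $z$, and let $t$ and $U$ be as in
Section 4. By \eqref{disc}, $z_{t+1}\in\overline{D_*(U)}\setminus\R$. Hence
\[
\Re z_{t+1}\in U\qquad\text{and}\qquad|\Im z_{t+1}|\le|U| .
\]
If $t=-1$, then $\eps_0\le|U|\le4a$ by \eqref{var}. So let $t\ge0$ and put
$r=|z_t|$. We may assume that $r>a$, since otherwise there is nothing to
prove.

\emph{Case 1: $\theta_t\le\pi/(3\ell)$.} Then $w_t\ne*$, and
$\Re z_{t+1}=c_1+r^\ell\cos\ell\theta_t$ is a point of $U$ to the right of
$c_1$. As the process stopped at $t$, we must have $c_1\in U$. On the other
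hand $c_1+a^\ell\notin U$, for otherwise $f^{m-t}$ would map $\overline T$
monotonically into itself, contrary to Lemma~\ref{notrap}. Therefore
\[
r^\ell\cos\ell\theta_t<a^\ell .
\]
The ratio $\log\cos\ell\theta/\log\cos\theta$ is bounded on
$(0,\pi/(3\ell)]$. So for large $A$ we have
$\cos\ell\theta_t\ge(\cos\theta_t)^{A\ell}\ge\kappa_t^{A\ell}$, and hence
$\kappa_t^Ar\le a$.

\emph{Case 2: $\theta_t>\pi/(3\ell)$.} We have
$\dist(c_1,U)\le|z_{t+1}-c_1|=r^\ell$. By Corollary~\ref{length},
$|\Im z_{t+1}|\le Car^{\ell-1}$. Thus \eqref{kappa} gives both
$\kappa_t\le Ca/r$ and $\kappa_t\le\cos(\pi/(3\ell))<1$. For large $A$ it
follows that $\kappa_t^A\le a/r$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We show by induction on $m\le n$ that $\eps_m^{A+1}\le4\eps_0^Aa_m$. In the
first alternative of Lemma~\ref{descent}, which is the only possible one for
$m=0$, this follows from $\eps_m\le\eps_0$. In the second alternative, the
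induction hypothesis and \eqref{at} give
\[
\eps_m^{A+1}\le(\kappa_t\eps_t)^{A+1}\le4\eps_0^A\kappa_t^{A+1}a_t
\le4\eps_0^A\kappa_t^A|z_t|\le4\eps_0^Aa_m .
\]
Using \eqref{at} once more, we get
$\eps_{n+1}^{A+1}\le\kappa_n\eps_n^{A+1}\le4\eps_0^A|z_n|$. This is Theorem A
with $\alpha=1/(A+1)$.
\end{proof}

\section{A bound for the diameter of a tile}

Fix $R\ge1$ such that $|f(z)|\ge2|z|$ for $|z|\ge R$. Then $K\subset B(0,R)$
and $f^{-1}(B(0,2R))\subset B(0,R)$. For a tile $P$ of depth $n$ consider the
rectangle
\[
Q_P=\{\zeta\in f^n(P):\ |\Re\zeta|\le R,\ |\Im\zeta|\le R\}.
\]
Let $\eta_n$ be the supremum of $|\Im\zeta|\,|g_P'(\zeta)|$ over all tiles $P$
of depth $n$ and all $\zeta\in Q_P$. By Koebe's one-quarter theorem, applied
on $B(\zeta,|\Im\zeta|)$, the compact set $f^{-n}(\overline{B(0,3R)})$
contains a disc of radius $\eta_n/5$. These compact sets decrease to $K$,
which has empty interior. Hence
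\begin{equation}\label{eta}
\eta_n\to0\quad\text{as }n\to\infty .
\end{equation}
Put $\lambda_j=\min(1,|W_j|)$ and $\gamma=\alpha/(2\ell)$.

\begin{prop}\label{diam}
For every tile $P$ of depth $n$ with word $w$,
\[
\diam(K\cap\overline P)\le C\sqrt{\eta_n}\,
\Big(1+\sum_{j\in\B(w)}\lambda_j^\gamma\Big).
\]
\end{prop}

\begin{proof}
Write $g=g_P$. By symmetry we may assume that $f^n(P)$ is the upper
half-plane. By \eqref{conn}, $K\cap\overline P$ lies in the closure of
$g(Q_P)$. The image of the top side of $Q_P$ has length at most $2\eta_n$. So
it suffices to bound, for each $y\in[-R,R]$, the length of the image of the
vertical segment above $y$. This length is
\[
\int_0^R E(\tau)\,\frac{d\tau}\tau,\qquad\text{where}\quad
E(\tau)=\tau|g'(y+i\tau)|\le\eta_n .
\]
Let $T(\tau)=(y-\tau,y+\tau)$. Let $\tau_*$ be the supremum of those
$\tau\le R$ for which $T(\tau)$ is not critical, with $\tau_*=0$ if there are
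none. If $\tau_*>0$, then $g$ is univalent on $\C_{T(\tau_*)}$ by
Lemma~\ref{crit}. Koebe's distortion theorem gives
$|g'(y+i\tau)|\le C|g'(y+i\tau_*)|$ for $\tau\le\tau_*$. Thus the integral
over $(0,\tau_*]$ is at most $C\eta_n$.

For $\tau\in(\tau_*,R]$ the interval $T(\tau)$ is critical and determines a
border $j$ of $w$. Let $I_j$ be the set of those $\tau$ which give the border
$j$. Suppose that $I_j\neq\emptyset$, and put $\tau_j=\sup I_j$. The stopping
time $t=n-j-1$ and the branch $h$ are the same for all $\tau\in I_j$, and the
intervals $h(T(\tau))$ lie in $W_j\cap(-2R,2R)$. By \eqref{disc},
$|h(\zeta)-h(y)|\le C\lambda_j$ on $B(y,\tau_j)$. The Schwarz Lemma improves
this to
\[
|h(\zeta)-h(y)|\le C\lambda_j\,|\zeta-y|/\tau_j\quad\text{on }B(y,\tau_j).
\]
Now let $\tau\in I_j$, $\tau<\tau_j$, and put $z=g(y+i\tau)$. Since
$c_1\in h(T(\tau))$, we get
\[
|z_t|^\ell=|h(y+i\tau)-c_1|\le C\lambda_j\tau/\tau_j .
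\]
We have $|z|\le2R$, and in the notation of Section 5, $E(\tau)=\eps_n$. So
Theorem A gives
\[
E(\tau)\le\eps_{t+1}\le C|z_t|^\alpha\le C(\lambda_j\tau/\tau_j)^{2\gamma}.
\]
Taking the geometric mean of this bound and of $E(\tau)\le\eta_n$, we see that
the integral over $I_j$ is at most
\[
C\sqrt{\eta_n}\int_0^{\tau_j}(\lambda_j\tau/\tau_j)^\gamma\,\frac{d\tau}\tau
=C\sqrt{\eta_n}\,\lambda_j^\gamma/\gamma .
\]
Summing over $j\in\B(w)$ completes the proof.
\end{proof}

\section{How to choose the depth}

A word which ends with many repetitions of one block can have many borders, so
the sum in Proposition~\ref{diam} need not be small. We shall avoid such
words. Positions in a word are counted from $0$.

\begin{lemma}\label{chain}
Suppose that every prefix of $e$ occurs infinitely often in $e$. Then there
are prefixes $u_0,u_1,\dots$ of $e$, of increasing length, such that
\[
\B(u_k)=\{|u_0|,\dots,|u_k|\}\qquad\text{and}\qquad\lambda_{|u_k|}\le C2^{-k}.
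\]
\end{lemma}

\begin{proof}
Let $u_0$ be the empty word. Given $u_k$, let $q_k$ be the first positive
position at which it occurs in $e$, so that $q_0=1$. Let $v$ be the prefix of
$e$ of length $q_k+|u_k|$.

We claim that some prefix of $e$ which is longer than $u_k$ ends with $u_k$
but not with $v$. Otherwise each occurrence of $u_k$ at a position $m>0$ gives
an occurrence of $v$, and hence of $u_k$, at position $m-q_k$. Repeating this,
we see that $e_0\dots e_{m-1}$ is a power of $e_0\dots e_{q_k-1}$. As $m$ can
be arbitrarily large, $e$ would be periodic, contrary to Lemma~\ref{notrap}.
Let $u_{k+1}$ be the shortest prefix as in the claim.

The word $u_{k+1}$ has no border $j$ with $|u_k|<j<|u_{k+1}|$. Indeed,
$e_0\dots e_{j-1}$ would end with $u_k$, hence by minimality with $v$, and
then $u_{k+1}$ would end with $v$. This proves the formula for $\B(u_k)$ by
induction. It also shows that $q_{k+1}\ge|u_{k+1}|-|u_k|$, since an earlier
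occurrence of $u_{k+1}$ would produce such a border. The number
$|u_{k+1}|-|u_k|$ is a positive position of $u_k$, and it differs from $q_k$
because $u_{k+1}\neq v$. Therefore
\begin{equation}\label{q}
q_k<|u_{k+1}|-|u_k|\le q_{k+1}.
\end{equation}

Now let $k\ge1$ and let $x$ be a generic point of $W=W_{|u_{k+1}|}$. By
\eqref{q}, for $i\le k$ the first positive position of $u_i$ in the itinerary
of $x$ is $q_i$. In other words, $q_i-1$ is the first time $m\ge0$ at which
$\nu(x_m)\ge|u_i|$. So $q_1-1<\dots<q_k-1$ are $k$ positive records at which
the level increases. Put $n=q_k-1$. By Lemma~\ref{guck} and
Corollary~\ref{levels},
\[
|\phi_n'|\ge\max\big(1,\,4^k\phi_n^2/C\big)\quad\text{almost everywhere on }W.
\]
Since $n<|u_{k+1}|$, none of $f^0,\dots,f^n$ vanishes on $W$. So $\phi_n$ has
at most two monotone branches on $W$, and
\[
|W|\le2\int_0^\infty\frac{dy}{\max(1,\,4^ky^2/C)}\le C2^{-k}.
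\]
For the two remaining words $u_0$ and $u_1$ we use $\lambda_j\le1$.
\end{proof}

\begin{prop}\label{choice}
Let $s$ be any infinite word in the letters $+,-,*$. Then the sum
$\sum_{j\in\B(w)}\lambda_j^\gamma$ stays bounded along some infinite sequence
of prefixes $w$ of $s$.
\end{prop}

\begin{proof}
Let $u$ be a prefix of $e$, and let $j_1<\dots<j_m$ be those borders of a
prefix of $s$ which are at least $|u|$. If $m\ge1$, then $u$ occurs in $s$,
and it occurs in $e$ at the $m$ positions $j_m-j_i$. Hence, if some $u$ does
not occur in $s$, or occurs only finitely often in $e$, then the prefixes of
$s$ have a bounded number of borders. In this case we are done, because
$\lambda_j\le1$.

Otherwise Lemma~\ref{chain} applies and each $u_k$ occurs in $s$. Let $w$ be
the shortest prefix of $s$ which ends with $u_k$. A border of $w$ greater than
$|u_k|$ would give an earlier occurrence of $u_k$. So $\B(w)=\B(u_k)$, and the
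sum is at most $C\sum_{i\ge0}2^{-\gamma i}$. Finally, $|w|\ge|u_k|$ tends to
infinity with $k$.
\end{proof}

\section{The proof of Theorem B and of the Main Theorem}

\begin{proof}[Proof of Theorem B]
Suppose that for some $\delta>0$ there are tiles of arbitrarily large depth
with $\diam(K\cap\overline P)\ge\delta$. A tile which contains such a tile has
the same property, and there are finitely many tiles of each depth. So there
is a nest $P_0\supset P_1\supset\dots$ of such tiles, with $P_n$ of depth $n$.
Their words are the prefixes of one infinite word. By
Propositions~\ref{diam} and \ref{choice}, there is $M$ such that
$\diam(K\cap\overline{P_n})\le M\sqrt{\eta_n}$ for infinitely many $n$. This
contradicts \eqref{eta}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By the first two facts quoted in Section 2 we may assume (H), and then $J=K$.
Let $z\in J$, and let $N_n$ be the union of the sets $J\cap\overline P$, where
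$P$ runs over the tiles of depth $n$ with $z\in\overline P$. The closures of
the finitely many tiles of depth $n$ cover the plane, so $N_n$ is a
neighbourhood of $z$ in $J$. It is connected by \eqref{conn}, and its diameter
tends to zero by Theorem B. Thus every point of $J$ has arbitrarily small
connected neighbourhoods in $J$, which means that $J$ is locally connected.
\end{proof}

\end{document}
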